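\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\e}{\varepsilon}
\newcommand{\Ho}{\mathrm H_*}

\begin{document}

\title[A sharp criterion for point-vortex equilibria]{A sharp existence criterion for point-vortex equilibria on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the point-vortex Hamiltonian on a closed surface, with $\ell\ge0$ vortices held fixed and non-resonant strengths of arbitrary sign. We show that an equilibrium exists for every choice of the regular part, except possibly on $\Sp$ with $\ell\le2$, where we find the necessary and sufficient condition. For equal strengths we also treat the resonant case: there existence is generic in the same range, but it can fail. As an application we obtain blow-up solutions of the singular mean-field equation.
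\end{abstract}
\maketitle

\section{Introduction}
Let $(\Sigma,g)$ be a closed connected surface, $G$ the Green's function of $-\Delta_g$, and $H=G+\frac1{2\pi}\log d_g$ its regular part. Given distinct points $p_1,\dots,p_\ell\in\Sigma$, $\ell\geq0$, we look for critical points of
\begin{equation}\label{ham}
\cH(\bx)=\sum_{\substack{j,k=1\\ j\ne k}}^N\Gamma_j\Gamma_kG(\xi_j,\xi_k)-\sum_{i=1}^\ell\alpha_i\sum_{j=1}^N\Gamma_jG(\xi_j,p_i)+\Psi(\bx)
\end{equation}
on
$$\cM=\{\bx\in(\Sigma\setminus\{p_1,\dots,p_\ell\})^N:\ \xi_j\ne\xi_k\text{ for }j\ne k\},$$
where $\Gamma_j,\alpha_i\in\mathbb R\setminus\{0\}$ and $\Psi\in C^1(\Sigma^N)$. For $\Psi=\sum_j\Gamma_j^2H(\xi_j,\xi_j)$ these are the equilibria of $N$ point-vortices of strengths $\Gamma_j$ in the field of fixed vortices of strengths $-\alpha_i/2$.

It is convenient to list the fixed vortices with the others. Set $n=N+\ell$, $I=\{1,\dots,n\}$, $\xi_{N+i}=p_i$ and $\Gamma_{N+i}=-\alpha_i/2$, and call the indices larger than $N$ \emph{fixed}. A set $S\subset I$ is \emph{admissible} if it contains at most one fixed index, and is a \emph{cluster} if in addition $\#S\ge2$. We put
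$$\mu(S)=\sum_{j,k\in S,\ j\ne k}\Gamma_j\Gamma_k,$$
so that $\mu(S)=0$ if $\#S\le1$. The standard non-resonance condition is
\begin{equation}\label{NR}
\mu(S)\neq0\qquad\text{for every cluster }S.
\end{equation}

\medskip
D'Aprile and Esposito \cite{DE} studied the case
\begin{equation}\label{pos}
\ell\geq 1,\qquad\Gamma_1,\dots,\Gamma_N>0,\qquad \alpha_1,\dots,\alpha_\ell>0,\qquad\Psi(\bx)=\sum_{j=1}^Nh(\xi_j),\quad h\in C^1(\Sigma),
\end{equation}
in which \eqref{NR} is their compactness condition. Let $q=\mu(\{1,\dots,N\})/\sum_{j=1}^N\Gamma_j$. Under \eqref{NR} they found a critical point in three situations: when $\Sigma\ne\Sp,\RP$ (up to homeomorphism); when $\Sigma=\RP$ and $q<\max_i\alpha_i$; and when $\Sigma=\Sp$, $\ell\ge2$ and a system of inequalities holds, which for $\Gamma_1=\dots=\Gamma_N=1$ forces $2N\le\sum_i\lceil\alpha_i\rceil$.

Ahmedou, Bartsch and Fiernkranz \cite{ABF} later allowed arbitrary signs and arbitrary $\Psi$, for $\ell=0$. They proved that \eqref{NR} gives a critical point if $\Sigma\ne\Sp,\RP$. They showed by a three-vortex example that this fails on $\Sp$, and expected it to fail on $\RP$ as well \cite[Remark 1.2 d)]{ABF}. For planar domains see \cite{BP,Ku}.

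\medskip
The aim of this paper is to settle the non-resonant problem for all surfaces, all $N$ and $\ell$, and all signs. A \emph{splitting} is an ordered pair $(S,T)$ of disjoint admissible sets, possibly empty, such that
$$S\cup T=I,\qquad\mu(S)\ge0\ge\mu(T).$$
We call the data \emph{exceptional} if $\Sigma=\Sp$, $\ell\le2$, and there is an index $m\in I$, required to be fixed when $\ell=2$, such that either no splitting has $m\in S$ or no splitting has $m\in T$. As in \cite{EF}, a compact set of critical points is \emph{stable} if, for each compact neighborhood $U\subset\cM$ of it, every function close enough to $\cH$ in $C^1(U)$ has a critical point in $U$.

\begin{theorem}\label{main}
Assume \eqref{NR}. Then $\cH$ has a critical point for every $\Psi\in C^1(\Sigma^N)$ if and only if the data are not exceptional. In that case the critical set is compact and stable. In particular, a critical point always exists if $\Sigma\ne\Sp$ or $\ell\ge3$.
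\end{theorem}

Thus, contrary to the expectation in \cite{ABF}, the projective plane is never an exception. In the setting of \cite{DE} the criterion becomes explicit.

\begin{theorem}\label{positive}
Assume \eqref{pos}, and consider the condition
\begin{equation}\label{bad}
\Sigma=\Sp\quad\text{and}\quad
\begin{cases}\text{either }\ \ell=1,\ \ 0<q<\alpha_1,\\ \text{or }\ \ell=2,\ \ \min\{\alpha_1,\alpha_2\}<q<\max\{\alpha_1,\alpha_2\}.\end{cases}
\end{equation}
If \eqref{NR} holds and \eqref{bad} does not, then $\cH$ has a critical point for every $h$. If \eqref{bad} holds, then $\cH$ has no critical point for $h$ in a non-empty open subset of $C^1(\Sigma)$.
\end{theorem}

So the restrictions of \cite{DE} on $\RP$, and on $\Sp$ with $\ell\ge3$, are unnecessary, and $N$ can be arbitrarily large. The equilibria can also be counted.

\begin{theorem}\label{degree}
Assume \eqref{NR}. The critical set of $\cH$ is compact, and the total index of $\nabla\cH$ is
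$$\chi(\cM)=\prod_{r=0}^{N-1}\big(\chi(\Sigma)-\ell-r\big).$$
If $\Psi\in C^2$ and all critical points are non-degenerate, there are at least $|\chi(\cM)|$ of them.
\end{theorem}

\begin{remark}
Theorem \ref{degree} is a real counterpart of the count of critical points of holomorphic master functions \cite{Va,OT,Si}. On the round sphere with $\Gamma_1=\dots=\Gamma_N=1$, $\sum_i\alpha_i=2N-2$ and $\Psi=0$, the function $\cH$ is pluriharmonic (see Appendix \ref{app}). Every non-degenerate critical point then has Morse index $N$, so the lower bound is an equality. For equal strengths, the number $\chi(\cM)/N!$ already appears, up to sign, in the degree formula of Chen and Lin \cite{CL} for equation \eqref{mf} below. Theorem \ref{degree} shows that the count does not depend on the strengths or on their signs.
\end{remark}

It is natural to ask whether \eqref{NR} can be removed. For $\Gamma_1=\dots=\Gamma_N=1$ we have $q=N-1$, and \eqref{NR} excludes exactly the integers $\alpha_i\in\{1,\dots,N-1\}$. Let $\Lambda=\sum_i\alpha_i$, let $K$ be the Gaussian curvature, and for $h\in C^2(\Sigma)$ set
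$$\cL_h(x)=4\pi\Delta_g\big(h(x)-H(x,x)\big)+4\pi\frac{2N-\Lambda}{|\Sigma|}-2K(x).$$

\begin{theorem}\label{res}
Assume \eqref{pos} with $\Gamma_1=\dots=\Gamma_N=1$, but do not assume \eqref{NR}.
\begin{itemize}
\item[a)] $\cH$ has a critical point for all $h$ in an open dense subset of $C^1(\Sigma)$ if and only if \eqref{bad} does not hold.
\item[b)] Let $\Sigma\ne\Sp$ or $\ell\ge3$, and let $h\in C^2(\Sigma)$. Suppose that $\alpha_i\ge2$ and $\cL_h(p_i)\ne0$ whenever $\alpha_i\in\{1,\dots,N-1\}$. Then the critical set of $\cH$ is non-empty, compact and stable.
\item[c)] Let $\Sigma$ be the round sphere, $h=0$ and $\ell\ge3$. If $\alpha_1,\dots,\alpha_{\ell-2}$ are integers with sum less than $N$, $\alpha_{\ell-1}\notin\mathbb Z$ and $\Lambda=2N-2$, then $\cH$ has no critical point.
\end{itemize}
\end{theorem}

Part c), for instance with $N=2$ and $(\alpha_1,\alpha_2,\alpha_3)=(1,\frac12,\frac12)$, shows that \eqref{NR} cannot be dropped from Theorems \ref{main} and \ref{positive}. With $N=3$ and $(\alpha_1,\alpha_2,\alpha_3)=(2,\frac12,\frac32)$ it shows that $\cL_h(p_i)\ne0$ cannot be dropped from b). We do not know whether, under \eqref{pos}, resonant data on a surface other than $\Sp$ admit an equilibrium for \emph{every} $h$, nor whether a) extends to unequal strengths.

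\medskip
Finally, consider the singular mean-field equation
\begin{equation}\label{mf}
-\Delta_gu=\lambda\Big(\frac{\kappa e^u}{\int_\Sigma\kappa e^u\,dV_g}-\frac1{|\Sigma|}\Big)-4\pi\sum_{i=1}^\ell\alpha_i\Big(\delta_{p_i}-\frac1{|\Sigma|}\Big),
\end{equation}
with $\Sigma$ orientable, $\kappa>0$ smooth, $\ell\geq1$ and $\alpha_i>0$. Take $\Gamma_1=\dots=\Gamma_N=1$ and $h(x)=H(x,x)+\frac1{4\pi}\log\kappa(x)$. Esposito and Figueroa \cite[Theorem 1.1]{EF} proved the following. Suppose that $\cH$ has a stable critical set on which a quantity $A(\bx)$ is positive (negative); at critical points, $A(\bx)$ is a combination of $\cL_h(\xi_1),\dots,\cL_h(\xi_N)$ with positive coefficients. Then \eqref{mf} has solutions $u_\lambda$ for all $\lambda$ in a right (left) neighborhood of $8\pi N$, and along subsequences
\begin{equation}\label{conc}
\frac{\lambda\kappa e^{u_\lambda}}{\int_\Sigma\kappa e^{u_\lambda}dV_g}\rightharpoonup8\pi\sum_{j=1}^N\delta_{\xi_j}\qquad\text{as }\lambda\to8\pi N
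\end{equation}
for some $\bx$ in that set. Theorem \ref{res} b) therefore gives:

\begin{corollary}
Let $\Sigma\neq\Sp$ or $\ell\ge3$, and let $\alpha_i\ne1$ for all $i$. If $\Delta_g\log\kappa+4\pi\frac{2N-\Lambda}{|\Sigma|}-2K$ is positive (negative) on $\Sigma$, then for $\lambda$ in a right (left) neighborhood of $8\pi N$ equation \eqref{mf} has solutions satisfying \eqref{conc} with $\bx\in\cM$. For $\kappa=1$ and constant $K$, this applies to every $N$ with $2N\ne\Lambda+\chi(\Sigma)$.
\end{corollary}

The paper is organized as follows. In Section \ref{s2} we prove Theorem \ref{degree} and the existence part of Theorem \ref{main}. When the degree vanishes on $\Sp$ or $\RP$, we use homology with local coefficients. Section \ref{s3} contains the non-existence results and the proof of Theorem \ref{positive}. In Section \ref{s4} we prove Theorem \ref{res} a) and b), and in Appendix \ref{app} part c).

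\section{A degree argument and the role of the topology of $\Sigma$}\label{s2}
In an isothermal chart,
\begin{equation}\label{green}
G(z,w)=-\frac1{2\pi}\log|z-w|+\tilde H(z,w),
\end{equation}
with $\tilde H$ smooth and symmetric. Let $\bx^*\in\Sigma^N\setminus\cM$. Choose a point $x$ at which at least two of $\xi_1^*,\dots,\xi_n^*$ meet, so that $S=\{j\in I:\xi_j^*=x\}$ is a cluster, and take an isothermal coordinate $z$ centered at $x$. Near $\bx^*$ we define two smooth vector fields on $\Sigma^N$: the dilation $D$, given by $\dot z_j=z_j$ for $j\in S$, and the rotation $R$, given by $\dot z_j=\mathrm iz_j$ for $j\in S$. The other points stay at rest. Both fields vanish at $\bx^*$, do not move the $p_i$, and are tangent to all the collision submanifolds $\{\xi_j=\xi_k\}$. By \eqref{green},
\begin{equation}\label{dil}
d\cH(D)\to-\frac{\mu(S)}{2\pi},\qquad d\cH(R)\to0\qquad\text{as }\bx\to\bx^*,\ \bx\in\cM.
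\end{equation}
The first limit is the identity behind the compactness arguments of \cite{DE,Ku,ABF}. It shows that under \eqref{NR} the critical set is compact.

\begin{lemma}\label{stab}
Suppose that the critical set $\mathcal C$ of $\cH$ is compact, and that $\cH+\psi$ has a critical point for every $\psi\in C^1_c(\cM)$. Then $\mathcal C$ is non-empty and stable.
\end{lemma}
\begin{proof}
Taking $\psi=0$ gives $\mathcal C\ne\emptyset$. Let $U$ be a compact neighborhood of $\mathcal C$, and let $\phi$ be a cut-off function supported in the interior of $U$ and equal to $1$ on an open set $U'\supset\mathcal C$. On $U\setminus U'$ the gradient of $\cH$ is bounded away from zero. So if $\Phi$ is close to $\cH$ in $C^1(U)$, any critical point of $\cH+\phi\,(\Phi-\cH)$ lies in $U'$, where this function equals $\Phi$.
\end{proof}

Hence the stability in Theorem \ref{main} follows from the existence, to which the rest of this section is devoted. We assume \eqref{NR} throughout.

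\subsection{The case $\chi(\Sigma)<\ell$ or $\chi(\Sigma)=0$}
\begin{proof}[Proof of Theorem \ref{degree}]
For a continuous $1$-form with compact zero set, let $\deg$ denote the total index of the dual vector field. It is invariant under homotopies whose zeros stay in a compact set. Under a finite covering it is multiplied by the number of sheets. Let $\hat\cM\to\cM$ be the covering with $2^N$ sheets obtained by attaching to each of $\xi_1,\dots,\xi_N$ an orientation of its tangent plane. We compare $d\cH$ with a form on $\hat\cM$ that does not depend on the strengths.

For $j<k\le n$ with $j\le N$, let $\beta_{jk}=\phi(d_g(\xi_j,\xi_k))\,G(\xi_j,\xi_k)$, where the cut-off $\phi$ equals $1$ near $0$ and is supported below the injectivity radius. Define $\theta_{jk}(v)=d\beta_{jk}(Jv)$. Here $J$ turns the components $v_j$ and $v_k$ by a right angle, according to the orientation attached to $\xi_j$ and its transport to $\xi_k$ along the short geodesic.

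Let $\bx\to\bx^*\notin\cM$, with $S,D,R$ as above. If $j,k\in S$, then $J=\pm\mathrm i$ in the chart, so \eqref{green} gives $\theta_{jk}(D)\to0$ and $\theta_{jk}(R)=\pm\frac1{2\pi}+o(1)$. For all other pairs both quantities tend to $0$. Let $\theta=\sum b_{jk}\theta_{jk}$, where the $b_{jk}\geq1$ are distinct powers of $2$. A non-empty signed sum of such numbers is a non-zero integer. Therefore $\theta(D)\to0$ and $|\theta(R)|\ge\frac1{2\pi}+o(1)$. By \eqref{dil}, the forms $\omega_t=(1-t)\,d\cH+t\theta$ satisfy
$$|\omega_t(D)|+|\omega_t(R)|\ge\frac{(1-t)|\mu(S)|+t}{2\pi}+o(1)$$
uniformly in $t\in[0,1]$. Their zeros thus stay in a compact subset of $\hat\cM$, and $2^N\deg d\cH=\deg\theta$.

It follows that $\deg d\cH$ is the same for all non-resonant strengths and all $\Psi$. Take $\Gamma_1=\dots=\Gamma_n=1$ and $\Psi=0$. Then $\cH$ is smooth, proper and bounded below, with compact critical set. A high sublevel is a compact deformation retract of $\cM$, and $\nabla\cH$ points outward on its boundary. The Poincar\'e--Hopf theorem gives $\deg d\cH=\chi(\cM)$. The product formula follows from the Fadell--Neuwirth fibrations \cite{FN}, and a non-degenerate critical point has index $\pm1$.
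\end{proof}

If $\chi(\Sigma)<\ell$, then $\chi(\cM)\ne0$ and a critical point exists. If $n\le2$, then $\cH$ has a maximum or a minimum point. If $\ell=0$ and $N\geq3$, existence on the torus and on the Klein bottle is given by \cite[Theorem 1.1]{ABF}, which states that \eqref{NR} yields a critical point for every $\Psi\in C^1$ when $\ell=0$, $N\ge3$ and $\Sigma\ne\Sp,\RP$. We are left with $n\ge3$ and either $\Sigma=\RP$, $\ell\le1$, or $\Sigma=\Sp$, $\ell\le2$.

\subsection{The topology of low sublevels for $\Sigma=\Sp,\RP$}
By uniformization we identify $\Sigma$ conformally with the round sphere $\Sp\subset\mathbb R^3$ or with its antipodal quotient. Let $d_{jk}$ be the chordal distance between $\xi_j$ and $\xi_k$; on $\RP$ it is the smallest distance between their lifts. Then
\begin{equation}\label{asym}
\cH=-\frac1{2\pi}\sum_{j\ne k}\Gamma_j\Gamma_k\log d_{jk}+O(1).
\end{equation}
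For $\Sp$ we set $\cX=\cM$ and $x_j=\xi_j$. For $\RP$ we let $\cX$ be the finite covering of $\cM$ formed by the lifts $x_1,\dots,x_n\in\Sp$, the lift of $p_1$ being chosen once and for all if $\ell=1$. Nothing in this section uses the product form of the coefficients $\Gamma_j\Gamma_k$. We may therefore replace $\cH$ and $\mu$ by $-\cH$ and $-\mu$; this exchanges the two members of each splitting.

\begin{lemma}\label{flow}
If $\cH$ has no critical point, there is a flow $\eta_t$ on $\cX$ with $\cH\circ\eta_t\le\cH-t$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Every point of $\Sigma^N$ has a neighborhood carrying a smooth vector field $W$, tangent to the collision submanifolds, with $d\cH(W)<-1$ at the points of $\cM$. This is clear near a point of $\cM$. Near $\bx^*\notin\cM$ take $W=4\pi D/\mu(S)$ and use \eqref{dil}. A partition of unity gives such a field on the compact manifold $\Sigma^N$. Its flow is complete, preserves $\cM$ and lifts to $\cX$.
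\end{proof}

For a cluster $S$ and $\e>0$, set
$$\delta_S=\min\big(\{1\}\cup\{d_{jk}:j\in S,\ k\notin S\}\big),\qquad U_S^\e=\Big\{x\in\cX:\ \max_{j,k\in S}d_{jk}<\e\,\delta_S\Big\}.$$
Two clusters \emph{overlap} if they intersect and neither contains the other.

\begin{lemma}\label{cover}
For every $\e>0$ there is $M$ such that $\{\cH<-M\}\subset\bigcup_{\mu(S)<0}U_S^\e$. If $S$ and $S'$ overlap and $\e\le1$, then $U_S^\e\cap U_{S'}^\e=\emptyset$.
\end{lemma}
\begin{proof}
Consider a sequence along which $\cH\to-\infty$. After passing to a subsequence, there are scales $1=r_0\gg r_1\gg\dots\gg r_s$ such that each $d_{jk}$ is comparable to one of them. For $a\ge1$, let $\mathcal S_a$ be the family of classes with at least two elements of the equivalence relation $d_{jk}=O(r_a)$. Each $S\in\mathcal S_a$ is a cluster, and the sequence eventually lies in $U_S^\e$. By \eqref{asym},
$$2\pi\cH=\sum_{a=1}^s\log\frac{r_{a-1}}{r_a}\sum_{S\in\mathcal S_a}\mu(S)+O(1),$$
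so one of these clusters has $\mu(S)<0$. This proves the first claim. For the second, take $j\in S\cap S'$, $k\in S\setminus S'$ and $k'\in S'\setminus S$. A point of the intersection would satisfy $d_{jk}<d_{jk'}<d_{jk}$.
\end{proof}

In each cluster $S$ choose a \emph{base index} $s$, taking the fixed index if $S$ has one. On $U_S^{1/4}$, let $\varrho_t$ rotate the points $x_j$, $j\in S$, by the angle $t\in[0,2\pi]$ about the oriented axis $x_s$, leaving the others at rest. Each point moves by less than $\delta_S/2$, so each $d_{jk}$ is multiplied by a factor in $[\frac12,\frac32]$. Hence
\begin{equation}\label{rot}
\varrho_t\big(U_S^{1/4}\cap U_{S'}^\e\big)\subset U_{S'}^{3\e}\qquad\text{for every cluster }S'.
\end{equation}

Let $\vartheta$ be a closed real $1$-form on $\cX$. From now on, chains and homology groups $\Ho(\,\cdot\,;\vartheta)$ have coefficients in the flat real line bundle with holonomy $\exp\oint\vartheta$. If $Z$ has the homotopy type of a finite complex, the alternating sum of the dimensions of these groups is $\chi(Z)$. Thus
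\begin{equation}\label{euler}
\chi(Z)\ne0\quad\Longrightarrow\quad\Ho(Z;\vartheta)\ne0.
\end{equation}
The period of $\vartheta$ on the loop $t\mapsto\varrho_t(x)$ is a locally constant function of $x\in U_S^{1/4}$. We call $S$ \emph{twisted} if this period is nowhere zero. A family of open sets $V^\e\subset\cX$, increasing in $\e$, is \emph{negligible} if for every $\e$ there is $\e'\le\e$ such that the map $\Ho(V^{\e'};\vartheta)\to\Ho(V^\e;\vartheta)$ is zero. The next lemma adapts a vanishing principle that is familiar for hyperplane arrangements; see, e.g., \cite{ESV}.

\begin{lemma}\label{negl}
A finite union of intersections $U_{S_1}^\e\cap\dots\cap U_{S_r}^\e$, each of which involves a twisted cluster, is negligible.
\end{lemma}
\begin{proof}
Let $V^\e$ be one such intersection, with $S_1$ twisted and $\e\le\frac14$. By \eqref{rot}, the rotation of $S_1$ is a homotopy from the inclusion $\iota:V^{\e/3}\to V^\e$ to itself. Such a homotopy acts on the coefficients by the holonomy along its tracks. So if $\zeta$ is a class carried by a component of $V^{\e/3}$ on which the period is $P$, then $\iota_*\zeta=e^{\pm P}\iota_*\zeta$. Since $P\ne0$, we get $\iota_*=0$.

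Next, if $V^\e$, $W^\e$ and $V^\e\cap W^\e$ are negligible, so is $V^\e\cup W^\e$. Indeed, the Mayer--Vietoris boundary of a class of the union vanishes after one enlargement of the parameter. The class then comes from $V^\e$ and $W^\e$, and vanishes after a second enlargement. The lemma follows by induction on the number of intersections.
\end{proof}

We need two more notions. A cluster $S$ is \emph{full} if, for all $\e$ and $M$, every compact subset of $\cX$ can be deformed within $\cX$ into $U_S^\e\cap\{\cH<-M\}$. It is \emph{essential} if there is $\e_0\in(0,1]$ such that, for all $\e\le\e_0$ and all $M$, the set $U_S^\e\cap\{\cH<-M\}$ contains a cycle that does not bound in $U_S^{\e_0}$. If $\Ho(\cX;\vartheta)\ne0$, every full cluster is essential.

\begin{proposition}\label{link}
Suppose that $\Ho(\cX;\vartheta)\ne0$, and let $\cB$ be the family of clusters with $\mu(S)<0$ that are not twisted. Then $\cH$ has a critical point in each of the following cases:
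\begin{itemize}
\item[a)] $\cB=\emptyset$;
\item[b)] any two members of $\cB$ overlap, and $\cB$ contains a full cluster $S_1$ and an essential cluster $S_2\ne S_1$.
\end{itemize}
\end{proposition}
\begin{proof}
Assume that there is no critical point. By Lemma \ref{flow}, the map
\begin{equation}\label{iso}
\Ho(\{\cH<-M\};\vartheta)\to\Ho(\cX;\vartheta)
\end{equation}
is an isomorphism for every $M$. Let $V^\e=\bigcup_{S\in\cB}U_S^\e$, and let $W^\e$ be the union of the $U_S^\e$ over the twisted clusters with $\mu(S)<0$. By Lemma \ref{negl}, both $W^\e$ and $V^\e\cap W^\e$ are negligible. By Lemma \ref{cover}, $V^\e\cup W^\e$ contains a sublevel of $\cH$. In case a), the map \eqref{iso} is then zero for large $M$, a contradiction.

In case b), let $\e_0$ be the constant associated with $S_2$. Choose $\e\le\e_0$ so that
$$\Ho(V^\e\cap W^\e;\vartheta)\to\Ho(V^{\e_0}\cap W^{\e_0};\vartheta)$$
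is zero, and then $M$ so that $\{\cH<-M\}\subset V^\e\cup W^\e$. Take a cycle $\zeta_2$ in $U_{S_2}^\e\cap\{\cH<-M\}$ that does not bound in $U_{S_2}^{\e_0}$. It is homologous in $\cX$ to a cycle $\zeta_1$ in $U_{S_1}^\e\cap\{\cH<-M\}$. By \eqref{iso}, $\zeta_2-\zeta_1$ bounds in $V^\e\cup W^\e$. By the Mayer--Vietoris sequence, its class in $V^\e$ comes from $V^\e\cap W^\e$, so it bounds in $V^{\e_0}$. But $V^{\e_0}$ is the disjoint union of the sets $U_S^{\e_0}$, $S\in\cB$. Hence $\zeta_2$ bounds in $U_{S_2}^{\e_0}$, a contradiction.
\end{proof}

We now describe the forms $\vartheta$. For $k\ge3$, let $\cZ_k$ be the space of ordered $k$-tuples of distinct points of $\Sp$ modulo M\"obius maps. It is the configuration space of $k-3$ points on a thrice-punctured sphere, so $\chi(\cZ_k)=(-1)^{k-3}(k-3)!\ne0$. Let $b=(b_{jl})$ range over the real symmetric $k\times k$ matrices with zero diagonal and zero row sums. In a M\"obius coordinate $z$, put
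$$\vartheta_b=\sum_{j<l}b_{jl}\,d\arg(z_j-z_l),$$
omitting the terms that involve a point at $\infty$. Since the row sums vanish, $\vartheta_b$ descends to a closed form on $\cZ_k$. For $A\subset\{1,\dots,k\}$ set $b(A)=\sum_{j<l,\ j,l\in A}b_{jl}$. Then $b(A)=b(A^c)$. Turning the points of $A$ once counterclockwise, inside a disc that contains no other point, gives the period $2\pi b(A)$.

\begin{lemma}\label{lin}
Let $2\le\#A\le k-2$. Then $b(A)\neq0$ for some $b$. If also $2\le\#A'\le k-2$ and $A'\ne A,A^c$, we can require in addition that $b(A')=0$.
\end{lemma}
\begin{proof}
Take distinct $a,a'\in A$ and $c,c'\in A^c$. Let $b_{aa'}=b_{cc'}=1$ and $b_{ac}=b_{a'c'}=-1$, the other entries being zero up to symmetry. Then $b(A)=1$. Moreover $b(A')=0$ unless $A'\cap\{a,a',c,c'\}$ is one of $\{a,a'\}$, $\{c,c'\}$, $\{a,c\}$, $\{a',c'\}$. One of $A$, $A^c$ meets both $A'$ and its complement, so the four indices can be chosen to exclude the first two possibilities. Exchanging $c$ and $c'$ if necessary excludes the last two.
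\end{proof}

\subsection{The case $\Sigma=\RP$, $\ell\le1$}
Here $I$ is a cluster, and we may assume that $\mu(I)>0$. Let $\vartheta$ be the pull-back of $\vartheta_b$ by the map $\cX\to\cZ_{2n}$, $x\mapsto(x_1,-x_1,\dots,x_n,-x_n)$.

Consider a cluster $S\ne I$ and a point of $U_S^{1/4}$. Let $A$ label those of the points $\pm x_j$, $j\in S$, that are close to $x_s$, and let $A'$ label their antipodes. The rotation $\varrho_t$ turns these two groups in opposite senses, so its period is $\pm2\pi(b(A)-b(A'))$. Since $S\ne I$, we have $A'\ne A^c$. By Lemma \ref{lin}, the period is a non-zero linear function of $b$. There are finitely many such functions, so for generic $b$ every cluster $S\ne I$ is twisted, and $\cB=\emptyset$.

Let $\cX'\subset\cX$ consist of the configurations in which $x_n$ is a given point (the lift of $p_1$ if $\ell=1$) and $x_1$ lies on a given open meridian from $x_n$ to $-x_n$. Each configuration is carried into $\cX'$ by a unique rotation. This defines a retraction $\cX\to\cX'$ that preserves $\vartheta$, so $\Ho(\cX';\vartheta)$ injects into $\Ho(\cX;\vartheta)$. Now $\cX'$ is an iterated fiber bundle over an interval, whose fibers are spheres with $4,6,\dots,2n-2$ punctures. Hence $\chi(\cX')\ne0$. By \eqref{euler} and Proposition \ref{link} a), $\cH$ has a critical point.

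\subsection{The case $\Sigma=\Sp$, $\ell\le2$}
Suppose that the data are not exceptional. If $\ell\le1$, we may assume that $\mu(I)>0$; if $\ell=2$, then $I$ is not a cluster. Let $\vartheta$ be the pull-back of $\vartheta_b$ by the projection $\cX\to\cZ_n$. The projection has a section, obtained by normalizing three points that include the fixed ones. By \eqref{euler}, $\Ho(\cX;\vartheta)\ne0$ for every $b$. A cluster $S$ is twisted exactly when $b(S)\ne0$, which never happens if $\#S\ge n-1$. Set
$$E=\{m\in I:\ I\setminus\{m\}\text{ is a cluster and }\mu(I\setminus\{m\})<0\}.$$

For $m\in E$ the cluster $S=I\setminus\{m\}$ is full. To see this, apply to each configuration the M\"obius map that fixes $\xi_m$ and $\xi_s$ and has multiplier $\tau\in(0,1]$ at $\xi_s$, where $s$ is the base index of $S$. This map does not move the $p_i$. As $\tau\to0$, uniformly on compact sets, the distances within $S$ are comparable to $\tau$ and the distances to $\xi_m$ are comparable to $1$. By \eqref{asym}, $\cH=\frac{|\mu(S)|}{2\pi}\log\tau+O(1)\to-\infty$.

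\medskip
\emph{Suppose that $\#E\ne1$.} By Lemma \ref{lin}, for generic $b$ we have $\cB=\{I\setminus\{m\}:m\in E\}$. These clusters are full, and they overlap pairwise because $n\ge3$. Proposition \ref{link} gives a critical point.

\medskip
\emph{Suppose that $E=\{m\}$.} If $\ell=2$, then $m$ is fixed. Since the data are not exceptional, there is a splitting $(S,T)$ with $m\in T$. We have $T\ne\{m\}$, because $\mu(I\setminus\{m\})<0$. So $T$ is a cluster with $\mu(T)<0$, and in particular $T\ne I$. Also $S$ is not a singleton $\{m'\}$, for otherwise $m'\in E$. So $S$ is a cluster with $\mu(S)>0$. Choose $b$ generic in the hyperplane $b(T)=0$. Lemma \ref{lin} gives
$$\cB=\{I\setminus\{m\},\,T\},$$
and these two clusters overlap. By Proposition \ref{link} b), it remains to show that $T$ is essential.

Let $s$ and $t$ be the base indices of $S$ and $T$, and let $S'=S\setminus\{s\}$. Define
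$$\Pi:\cX\to\cZ=\cZ_{\#T+1}\times\cZ_{\#S+1}$$
by keeping the points labeled by $T\cup\{s\}$ and by $S\cup\{t\}$, respectively. Each configuration determines, up to a complex factor, a M\"obius coordinate in which $z_t=0$ and $z_s=\infty$. On $U_T^{1/4}$, for $j\in T$ and $k\in S'$, the inequality $d_{ks}\le d_{kt}+d_{jt}+d_{js}$ gives
$$\Big|\frac{z_j}{z_k}\Big|=\frac{d_{jt}\,d_{ks}}{d_{js}\,d_{kt}}\le\frac14+\frac1{16}+\frac14<1.$$
Thus $\arg(1-z_j/z_k)$ has a single-valued branch, and on $U_T^{1/4}$ the form $\vartheta$ is cohomologous to
$$\sum_{\substack{j<k\\ j,k\in T}}b_{jk}\,d\arg(z_j-z_k)+\bigg[\sum_{\substack{j<k\\ j,k\in S'}}b_{jk}\,d\arg(z_j-z_k)+\sum_{j\in T,\ k\in S'}b_{jk}\,d\arg z_k\bigg].$$
The coefficients of the first sum add up to $b(T)=0$. Those in the bracket add up to $b(I\setminus\{s\})-b(T)=0$. So the two parts descend to the two factors of $\cZ$, and their sum is $\Pi^*\vartheta'$ for a closed form $\vartheta'$ on $\cZ$. By \eqref{euler} there is a cycle $\zeta$ that is non-trivial in $\Ho(\cZ;\vartheta')$.

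Now fix one M\"obius coordinate on $\Sp$, in which $\xi_t=0$ if $t$ is fixed and $\xi_s=\infty$ if $s$ is fixed. Represent the points of $\cZ$ by tuples $(u_j)_{j\in T}$ and $(v_k)_{k\in S}$, normalized by $u_t=0$, $v_s=\infty$, and one further prescribed entry of each tuple equal to $1$. For small $\tau>0$, the formulas
$$z_j=\tau u_j\quad(j\in T),\qquad z_k=v_k\quad(k\in S)$$
define a right inverse of $\Pi$ on the support of $\zeta$. Given $\e\le\frac14$ and $M$, its image lies in $U_T^\e\cap\{\cH<-M\}$ once $\tau$ is small enough, by \eqref{asym} and $\mu(T)<0$. The lifted cycle projects to $\zeta$, so it does not bound in $U_T^{1/4}$. Hence $T$ is essential, and the existence part of Theorem \ref{main} is proved.

\section{A non-existence property}\label{s3}
Let $\Sigma=\Sp$ and $\ell\le2$. Identify $\Sigma$ conformally with the unit sphere, in such a way that $p_2=-p_1$ if $\ell=2$. By \eqref{green}, $\cH=\cH_0+\Psi_0+\Psi$, where $\Psi_0$ is smooth on $\Sigma^N$ and
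$$\cH_0=-\frac1{2\pi}\sum_{j\neq k}\Gamma_j\Gamma_k\log|\xi_j-\xi_k|.$$
Given $m\in I$, set $F(\bx)=\sum_{j\in I}\langle\xi_j,\xi_m\rangle$. The following obstruction is of Kazdan--Warner type \cite{KW}. It does not require \eqref{NR}.

\begin{lemma}\label{non}
Suppose that $\ell=0$ or that $m$ is fixed, and let $C>0$. If no splitting has $m\in S$, there is $A_0$ such that $\cH_0+\Phi-AF$ has no critical point whenever $A\ge A_0$ and $\|\Phi\|_{C^1(\Sigma^N)}\le C$. If no splitting has $m\in T$, the same holds for $\cH_0+\Phi+AF$.
\end{lemma}
\begin{proof}
Assume that $\cH_0+\Phi-AF$ has critical points along a sequence with $A\to+\infty$ and $\Phi$ bounded in $C^1$. Put $a_j=\langle\xi_j,\xi_m\rangle$ and $v_j=\xi_m-a_j\xi_j\in T_{\xi_j}\Sp$. Note that $v_j=0$ if $j=m$ or $j$ is fixed. For $J\subset I$, let $V_J$ be the tangent vector with components $v_j$ for $j\in J$ and $0$ otherwise. A direct computation gives
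$$dF(V_J)=\sum_{j\in J}|v_j|^2,\qquad d\log|\xi_j-\xi_k|\,(V_J)=-\frac{a_j+a_k}2\quad\text{for }j,k\in J.$$
Testing the equation with $V_I$, we find $A\sum_j|v_j|^2=O(1)$. So all $v_j\to0$ and, along a subsequence, $I$ is the disjoint union of $S=\{j:a_j\to1\}$ and $T=\{j:a_j\to-1\}$. Both sets are admissible, $m\in S$, and their points stay far apart. Testing with $V_S$ and $V_T$ gives
$$\frac{\mu(S)}{2\pi}+o(1)=A\sum_{j\in S}|v_j|^2\ge0,\qquad-\frac{\mu(T)}{2\pi}+o(1)=A\sum_{j\in T}|v_j|^2\ge0.$$
Thus $(S,T)$ is a splitting with $m\in S$, a contradiction. For $\cH_0+\Phi+AF$ both inequalities are reversed, and $(T,S)$ is a splitting with $m$ in its second member.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let the data be exceptional, with index $m$, and take $\Psi=-\Psi_0\mp AF$ with $A$ large. If $\ell=0$ or $m$ is fixed, Lemma \ref{non} shows that $\cH$ has no critical point. In the remaining case $\ell=1$, we regard all $n$ points as free; this does not change the splittings. By Lemma \ref{non}, $\cH_0\mp AF$ has no critical point as a function of $n$ points. This function is invariant under rotations, so a critical point with $\xi_n=p_1$ frozen would also be critical with respect to $\xi_n$. Hence there is none.
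\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By Theorem \ref{main} we only have to consider $\Sigma=\Sp$ and $\ell\le2$. For non-empty $J\subset\{1,\dots,N\}$ let $q(J)=\mu(J)/\sum_{j\in J}\Gamma_j$. Then
$$\mu(J\cup\{N+i\})=(q(J)-\alpha_i)\sum_{j\in J}\Gamma_j.$$
Adding an index $k$ to $J$ adds $2\Gamma_k\sum_{j\in J}\Gamma_j$ to the numerator of $q(J)$ and $\Gamma_k$ to its denominator. Since $q(J)<2\sum_{j\in J}\Gamma_j$, the function $q(J)$ is increasing, and $q(J)\le q$.

Suppose that \eqref{NR} holds and \eqref{bad} does not. We check that the data are not exceptional.
\begin{itemize}
\item If $\ell=2$, then $\mu(I\setminus\{m\})$ has the same sign for both fixed indices $m$. The two partitions $I=(I\setminus\{m\})\cup\{m\}$ give splittings that put each fixed index on both sides.
\item If $\ell=N=1$, both $(\{1\},\{2\})$ and $(\{2\},\{1\})$ are splittings.
\item If $\ell=1$ and $q>\alpha_1$, then $(I,\emptyset)$ is a splitting, and so is $(I\setminus\{j,n\},\{j,n\})$ for every $j\le N$.
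\end{itemize}
So Theorem \ref{main} applies.

Suppose that \eqref{bad} holds, and order the sources so that $\alpha_\ell$ is the largest. Every cluster containing $n$ has $\mu<0$, while $\mu(I\setminus\{n\})>0$. Hence no splitting has $n\in S$. By Lemma \ref{non} with $m=n$, for large $A$ there is no critical point when $h=h_0-A\langle\,\cdot\,,p_\ell\rangle$ and $\|h_0\|_{C^1}<1$.
\end{proof}

\section{A compactness property at resonance}\label{s4}
In this section \eqref{pos} holds with $\Gamma_1=\dots=\Gamma_N=1$. Call $p_i$ \emph{resonant} if $\alpha_i\in\{1,\dots,N-1\}$. Choose a sign $\sigma_i=\pm1$ for each resonant source, and let $\cH_\e$ be obtained from $\cH$ by replacing these $\alpha_i$ with $\alpha_i+\sigma_i\e$. For small $\e>0$ the new data satisfy \eqref{NR}. We show that, with the right signs, the critical points of $\cH_\e$ cannot collide as $\e\to0$. Condition (II) below is a finite-dimensional analogue of the Laplacian vanishing theorem of Wei and Zhang \cite{WZ}.

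\begin{proposition}\label{comp}
Suppose that at each resonant source $p_i$, in an isothermal coordinate $z$ centered at $p_i$, one of the following holds:
\begin{itemize}
\item[(I)] $h-\sigma_i\delta|z|^{3/2}$ is of class $C^2$ near $p_i$, for some $\delta>0$;
\item[(II)] $h$ is of class $C^2$ near $p_i$, $\alpha_i\ge2$ and $\sigma_i\cL_h(p_i)>0$.
\end{itemize}
If $\e_\nu\ge0$ and $\e_\nu\to0$, then any sequence $\bx^\nu$ of critical points of $\cH_{\e_\nu}$ is relatively compact in $\cM$.
\end{proposition}
\begin{proof}
Assume that $\bx^\nu\to\bx^*\notin\cM$; we drop the index $\nu$. By \eqref{dil}, a cluster $S$ formed at $\bx^*$ has $\mu(S)=0$. So it consists of a resonant source $p_i$ and of a set $J$ of exactly $a+1$ vortices, where $a=\alpha_i$. Write $\sigma=\sigma_i$, and let $\alpha_l^\e$ denote the perturbed weights. With the configuration frozen, define near $z=0$
$$u(z)=2\sum_{k\in J}\tilde H(z,z_k)+2\sum_{k\le N,\ k\notin J}G(z,\xi_k)-\alpha_i^\e\tilde H(z,0)-\sum_{l\ne i}\alpha_l^\e G(z,p_l)-\tilde H(z,z)+h(z),$$
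and let $f=4\pi\partial_zu$. The functions $u-h$ converge smoothly near $0$. By \eqref{green} and the symmetry of $\tilde H$, the critical point equations for $j\in J$ read
\begin{equation}\label{eq}
\sum_{k\in J\setminus\{j\}}\frac2{z_j-z_k}-\frac{a+\sigma\e}{z_j}=f(z_j).
\end{equation}
Let $P_s=\sum_{j\in J}z_j^s$ and $r^2=\sum_{j\in J}|z_j|^2$, so that $0<r\to0$. Multiplying \eqref{eq} by $z_j$, $z_j^2$, $z_j^3$ and summing over $J$, we obtain
\begin{align}
-(a+1)\sigma\e&=\sum z_jf(z_j),\label{m1}\\
(a-\sigma\e)P_1&=\sum z_j^2f(z_j),\label{m2}\\
(a-1-\sigma\e)P_2+P_1^2&=\sum z_j^3f(z_j).\label{m3}
\end{align}
Since $f$ is bounded, \eqref{m2} gives $P_1=O(r^2)$.

In case (I), $zf(z)=f(0)z+3\pi\sigma\delta|z|^{3/2}+O(|z|^2)$. Then \eqref{m1} yields
$$0\ge-(a+1)\e=3\pi\delta\sum_{j\in J}|z_j|^{3/2}+O(r^2),$$
which is impossible for small $r$.

In case (II) we have $a\ge2$, so \eqref{m3} gives $P_2=O(r^3)$. The right-hand side of \eqref{m2} is $f(0)P_2+O(r^3)$, and thus $P_1=O(r^3)$. Taylor's formula now gives
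\begin{equation}\label{tay}
\sum z_jf(z_j)=f(0)P_1+\partial_zf(0)P_2+\partial_{\bar z}f(0)r^2+o(r^2)=\big(\partial_{\bar z}f(0)+o(1)\big)r^2.
\end{equation}
Write $g=e^{2\varphi}|dz|^2$, so that $\Delta_g\varphi=-K$ and $\tilde H(z,z)=H(z,z)-\frac1{2\pi}\varphi(z)$. Since $\Delta_g\tilde H(\cdot,w)=|\Sigma|^{-1}$, and $\Delta_gG(\cdot,y)=|\Sigma|^{-1}$ away from $y$, we find
$$\partial_{\bar z}f(0)=\pi e^{2\varphi(0)}\Delta_gu(p_i)\to\tfrac14e^{2\varphi(0)}\cL_h(p_i).$$
By \eqref{m1} and \eqref{tay}, $\sigma\cL_h(p_i)\le0$. This contradicts (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{res} a) and b)]
Suppose that $h$ satisfies the assumptions of Proposition \ref{comp}, and that the perturbed data do not satisfy \eqref{bad} for small $\e>0$. Taking $\e_\nu=0$, we see that the critical set of $\cH$ is compact. Let $\psi\in C_c^1(\cM)$. By Theorem \ref{main}, $\cH_\e+\psi$ has a critical point for small $\e>0$; the perturbed data are not exceptional by the proof of Theorem \ref{positive}. This point either lies in the support of $\psi$ or is critical for $\cH_\e$. By Proposition \ref{comp}, these points accumulate as $\e\to0$ at a point of $\cM$, which is critical for $\cH+\psi$. Lemma \ref{stab} shows that the critical set of $\cH$ is non-empty and stable. Choosing $\sigma_i=\operatorname{sign}\cL_h(p_i)$ proves b).

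For a), the necessity follows from Theorem \ref{positive}. Conversely, suppose that \eqref{bad} does not hold. Take all $\sigma_i=-1$ if $\max_i\alpha_i\le N-1$, and all $\sigma_i=1$ otherwise. Then \eqref{bad} does not hold for the perturbed data either. The functions $h$ satisfying (I) at all resonant sources are dense in $C^1(\Sigma)$: it suffices to add to a smooth function small, suitably cut-off multiples of $\sigma_i|z|^{3/2}$. By stability, each such $h$ has a $C^1$-neighborhood on which $\cH$ has a critical point.
\end{proof}

\appendix
\section{Proof of Theorem \ref{res} c)}\label{app}
The argument is a variant of the Wronskian method for master functions with integer weights; compare \cite{MV}. On the round sphere, $G(x,y)=-\frac1{2\pi}\log|x-y|$ up to a constant. Choose a M\"obius coordinate with $p_{\ell-1}=0$ and $p_\ell=\infty$. The chordal distance between $z$ and $w$ has the form $\rho(z)\rho(w)|z-w|$, and that between $z$ and $\infty$ is a constant multiple of $\rho(z)$. Since $\Lambda=2N-2$, the factors $\rho(z_j)$ cancel, and
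$$-2\pi\cH=2\sum_{j<k}\log|z_j-z_k|-\sum_{i<\ell}\alpha_i\sum_j\log|z_j-p_i|+\text{const}.$$

Let $\beta=\alpha_{\ell-1}$ and $W(z)=\prod_{i\le\ell-2}(z-p_i)^{\alpha_i}$. This is a polynomial of degree $w<N$. Suppose that $(z_1,\dots,z_N)$ is a critical point, and let $Q(z)=\prod_j(z-z_j)$. Then
$$\frac{Q''(z_j)}{Q'(z_j)}=\frac\beta{z_j}+\frac{W'(z_j)}{W(z_j)}\qquad\text{for all }j.$$
With $A_j=W(z_j)/Q'(z_j)^2$, the partial fraction decomposition of $W/Q^2$ is therefore
$$\frac W{Q^2}=\sum_{j=1}^N\bigg[\frac{A_j}{(z-z_j)^2}-\frac{\beta A_j}{z_j(z-z_j)}\bigg]=zY'+(\beta+1)Y,\qquad Y(z)=-\sum_{j=1}^N\frac{A_j}{z_j(z-z_j)}.$$
The product $QY$ is a non-zero polynomial of degree less than $N$. So $Y\sim cz^{-d}$ at infinity, with $c\ne0$ and $1\le d\le N$. Since $\beta\notin\mathbb Z$, we get $zY'+(\beta+1)Y\sim c(\beta+1-d)z^{-d}$ with a non-zero coefficient. On the other hand, $W/Q^2\sim z^{w-2N}$. Hence $d=2N-w>N$, a contradiction. \qed

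\end{document}
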